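\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\Gr}[2]{\mathrm{Gr}_{#1,#2}}
\newcommand{\OGnon}{\mathrm{OG}^{\geq}_{k,2k}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{The Tiles and Tilings of the ABJM Amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oren Perlstein and Tessler proved that the BCFW cells tile the ABJM amplituhedron $\mathcal O_k(\Lambda)$ when $\Lambda$ is strongly positive. We determine the other tiles and tilings. For every positive $\Lambda$, an orthitroid cell of dimension $2k-3$ maps injectively if and only if its dual quadrangulation can be built by inserting vertices of degree three. For every strongly positive $\Lambda$, the tiles of any tiling are in canonical bijection with the triangulations of a $k$-gon. Finally, we describe the tilings by explicit linear equations which do not involve $\Lambda$. Every solution is a tiling for all strongly positive $\Lambda$, and for generic such $\Lambda$ there are no other tilings. Their number is doubly exponential in $k$.
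\end{abstract}

\tableofcontents

\section{Introduction}
The \emph{amplituhedron} of Arkani-Hamed and Trnka \cite{AT} turns formulas for scattering amplitudes into decompositions of a geometric space. Its counterpart for ABJM theory, the \emph{ABJM amplituhedron}, was defined in \cite{HKWZ,HKZ}. Oren Perlstein and Tessler \cite{OT} showed that one particular collection of cells, the BCFW collection, tiles this space when the external data is strongly positive. In this paper we decide which cells are tiles, how many of them a tiling uses, and which collections of them are tilings.

\subsection{A Short Review of Orthitroid Cells and the ABJM Amplituhedron}
Let $\eta=\mathrm{diag}(1,-1,\dots,1,-1)$. The space $\OGnon$ consists of the $k$-planes $C\subset\R^{2k}$ with $C\eta C^\intercal=0$ and non-negative Pl\"ucker coordinates. A $2k\times(k+2)$ matrix $\Lambda$ is \emph{positive} if its maximal minors are positive. The ABJM amplituhedron $\mathcal O_k(\Lambda)$ is the image of $\OGnon$ under $C\mapsto C\Lambda\in\Gr{k}{k+2}$. It has dimension $2k-3$.

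An \emph{OG graph} is a collection of strands in a disk, with $2k$ ends, or \emph{legs}, on the boundary. It is \emph{reduced} if no strand is closed, no strand crosses itself, and no two strands cross twice. A reduced graph defines an \emph{orthitroid cell}, which depends only on the matching of the legs, and whose dimension is the number of crossings. These cells partition $\OGnon$ \cite{HWX,GP}.

We work with planar duals. A \emph{dissection} is a simple, $2$-connected, bipartite plane graph with outer cycle $x_1,\dots,x_{2k}$, listed counterclockwise with indices mod $2k$. Its two colors are called even and odd. A \emph{quadrangulation} is a dissection whose inner faces are quadrilaterals. For $k\ge2$ the dual of a connected reduced OG graph is a quadrangulation $G$, in which leg $i$ corresponds to the edge $x_ix_{i+1}$. We call $G$ \emph{reduced} and write $\Omega_G$ for its cell.

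\begin{dfn}
To \emph{insert a tripod} is to put a new vertex in a face and join it to three vertices of that face of the same color. The three edges are directed away from the new vertex. To \emph{insert a diagonal} is to join two non-adjacent vertices of a face of opposite colors. A dissection is \emph{constructible} if it is obtained from the bare polygon by inserting tripods only.
\end{dfn}

A constructible quadrangulation has $k-2$ interior vertices and $2k-3$ faces, and it is reduced by Lemma~\ref{lem:sparse}. For example, triangulate the $k$-gon $x_2,x_4,\dots,x_{2k}$ and insert one tripod on the corners of each triangle. The resulting cells are the \emph{BCFW cells} of \cite{OT}. Their number is the Catalan number $\Cat_{k-2}=\frac1{k-1}\binom{2k-4}{k-2}$. The odd vertices give a second, rotated, BCFW collection.

\subsection{Tiles and Tilings}
\begin{dfn}
A \emph{tile} of $\mathcal O_k(\Lambda)$ is an orthitroid cell of dimension $2k-3$ on which $C\mapsto C\Lambda$ is injective. A \emph{tiling} is a set of tiles whose images are pairwise disjoint and have open dense union in $\mathcal O_k(\Lambda)$.

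A positive $\Lambda$ is \emph{admissible} if the planar Mandelstam variables (see Section~\ref{sec:polygons}) are non-negative on $\mathcal O_k(\Lambda')$ for all $\Lambda'$ near $\Lambda$.
\end{dfn}

The \emph{strongly positive} matrices of \cite[Section~7]{OT} form a non-empty open set on which these variables are non-negative. Hence they are admissible, and we use nothing else about them. The main results of \cite{OT} state that BCFW cells are tiles for every positive $\Lambda$, and that they form a tiling for every strongly positive $\Lambda$.

\subsection{Main Results}
Our first theorem lists the tiles.

\begin{thm}\label{thm:tiles}
Let $k\geq2$ and let $\Lambda$ be any positive matrix. A reduced OG graph with $2k-3$ crossings defines a tile if and only if it is connected and its dual quadrangulation is constructible.
\end{thm}

In Section~\ref{sec:number} we attach to each constructible quadrangulation $G$ a plane trivalent tree $T(G)$ with $k$ labeled leaves, or equivalently a triangulation of a $k$-gon.

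\begin{thm}\label{thm:number}
Let $\Lambda$ be admissible. The tree $T(G)$ depends only on $\Omega_G$, and every tiling of $\mathcal O_k(\Lambda)$ contains exactly one tile with each tree. In particular, every tiling has exactly $\Cat_{k-2}$ tiles.
\end{thm}

To describe the tilings we need combinatorial boundary operators.

\begin{dfn}\label{def:wall}
A \emph{wall} is a dissection $W$ which has at least one interior vertex, has no interior vertex of degree three, and is obtained from a constructible dissection $W-e$ by inserting a diagonal $e$. Fix an order of the interior vertices of $W$ and an order of its interior edges. For any such $e$, let $s_W(e)=\pm1$ be the sign of the following list of the interior edges: first $e$, and then, vertex by vertex, the three outgoing edges in $W-e$ in clockwise order.
\end{dfn}

The directions of the edges of a constructible dissection are unique (see Lemma~\ref{lem:orient}), so this sign is well defined.

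For each constructible quadrangulation $G$ with $k\ge3$, fix an order of insertion. Let $q=(a,b,c,d)$ be a face whose last inserted vertex is $a$, and let the tripod at $a$ end at $b,d,w$. Merging $a$ into $c$ collapses $q$, and replaces this tripod by the diagonal $e_q=cw$. Denote the resulting quadrangulation by $\partial_qG$. Let $W_q\subset\partial_qG$ consist of the outer cycle, the edge $e_q$, and all directed paths starting at $c$ or $w$. Then $W_q$ is either a wall or the polygon with one diagonal. In $\partial_qG$, each face of $W_q$ is filled by a constructible quadrangulation.

\begin{dfn}\label{def:balanced}
For a dissection $M$, let $\V(M)$ be the rational vector space whose basis is the set of fillings of all faces of $M$ by constructible quadrangulations. Thus $\V(M)=\bigotimes_f\V(f)$. Write $\V_k$ when $M$ is the bare $2k$-gon, and let $\varepsilon$ be the sum of the coefficients. For a wall $W$ define
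\[
\partial_W:\V_k\to\V(W),\qquad \partial_WG=\sum_{q\,:\,W_q=W}s_W(e_q)\,\partial_qG .
\]
If $W$ is a wall drawn in a face $f$ of $M$, acting on the factor $\V(f)$ gives $\partial_W:\V(M)\to\V(M\cup W)$. An element $g\in\V(M)$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\varepsilon\,\partial_{W_r}\cdots\partial_{W_1}g=0
\end{equation}
whenever $r\geq1$ and each $W_i$ is a wall in a face of $M\cup W_1\cup\dots\cup W_{i-1}$.
\end{dfn}

The faces of a wall are smaller than the polygon containing it, so \eqref{eq:balanced} is a finite system.

\begin{thm}\label{thm:tilings}
Let $G_1,\dots,G_n$ be constructible quadrangulations of the $2k$-gon with distinct cells. The following are equivalent.
\begin{enumerate}
\item $n=\Cat_{k-2}$ and $G_1+\dots+G_n$ is balanced.
\item The cells $\Omega_{G_i}$ tile $\mathcal O_k(\Lambda)$ for every admissible $\Lambda$.
\item They tile $\mathcal O_k(\Lambda)$ for every $\Lambda$ in some non-empty open set of admissible matrices.
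\end{enumerate}
For admissible $\Lambda$ outside a proper algebraic subset, these are all the tilings of $\mathcal O_k(\Lambda)$.
\end{thm}

The BCFW collection satisfies the first condition (Lemma~\ref{lem:bcfw}). So the tiling theorem of \cite{OT}, which we do not use, is one case of Theorem~\ref{thm:tilings}. There are many others.

\begin{coro}\label{cor:many}
Every tile belongs to a tiling as in Theorem~\ref{thm:tilings}. The number $t_k$ of these tilings satisfies
\[
2^{\lfloor \Cat_{k-2}/2\rfloor}\le t_k\le \big((2k-1)!!\big)^{\Cat_{k-2}},
\]
so that $\log\log t_k=k\log4+O(\log k)$.
\end{coro}

Two limitations should be stated. We do not know whether a special admissible $\Lambda$ can have additional tilings, although these would have to obey Theorems~\ref{thm:tiles} and~\ref{thm:number}. We also make no claim about tilings for positive matrices which are not admissible.

\subsection{Relation with Existing Literature}
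BCFW tilings were established in \cite{ELT,ELPSTW} for the $m=4$ amplituhedron and in \cite{OT} for the ABJM amplituhedron. Galashin \cite{Gal} established them for Mandelstam-positive momentum amplituhedra, in a work which also discusses the ABJM case. We claim no novelty for tilings produced by the BCFW recursion. For $k=5$, He, Huang and Kuo \cite{HHK} found $25$ cells and $22$ triangulations by running the recursion in all possible ways.

Our models for the classification come from the $m=2$ amplituhedron. Its tiles were classified in \cite{PSW}. The magic number conjecture of \cite{KWZ}, which predicts the size of a tiling, was proved for $m=2$ in \cite{PSTW}. Theorems~\ref{thm:tiles} and~\ref{thm:number} are the ABJM analogues of these results. We know of no earlier classification of ABJM tiles or tilings.

The proofs borrow the following ideas.
\begin{itemize}
\item \emph{Promotion}: we move pieces of a graph into the external data, as in \cite{ELT,OT}.
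\item \emph{Null polygons}: our realizations are Chelkak's s-embeddings \cite{Che}, lifted to Minkowski space. The link between such embeddings and amplituhedra is due to Galashin \cite{Gal}, and the Lipschitz argument of Section~\ref{sec:admissible} follows \cite{CLR,Gal}. Triple intersections of light cones were used for ABJM theory in \cite{LS}.
\item \emph{Rigidity}: expanding a rigidity determinant over orientations, and reading a stress from its cofactors, are classical techniques \cite{WW}. Reversal of cycles in orientations with fixed out-degrees is studied in \cite{Fel}.
\item \emph{Linear equations}: the system \eqref{eq:balanced} is an iterated analogue of the cocircuit equations for triangulations of point configurations \cite{DHSS}.
\end{itemize}

\subsection{Plan of the Paper}
Section~\ref{sec:background} introduces realizations of dissections in Minkowski space, and Section~\ref{sec:promotion} relates them to the amplituhedron map. Theorem~\ref{thm:tiles} is proved in Section~\ref{sec:inj}. Section~\ref{sec:boundaries} describes the boundaries of tiles. Theorem~\ref{thm:number} is proved in Section~\ref{sec:number}, and Theorem~\ref{thm:tilings} and its corollary in Section~\ref{sec:tilings}. Throughout, \emph{generic} means outside a semialgebraic subset of smaller dimension.

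\section{Quadrangulations and the ABJM Amplituhedron}\label{sec:background}
This section collects the combinatorial and geometric preliminaries.

\subsection{Reduced Quadrangulations}
We extend coordinates by $v_{i+2k}=(-1)^{k-1}v_i$. The following facts are standard; see \cite{HWX,GP} and \cite[Section~4.1 and Appendix~A]{OT}.
\begin{itemize}
\item[(F1)] Weights $\theta\in(0,\infty)$ on the crossings of a reduced graph parametrize its cell diffeomorphically. We write $C(\theta)$ for the parametrization. The move $\mathrm{Rot}$ adds a crossing next to the legs $i,i+1$. It multiplies $C$ by the matrix $R$ acting on these two coordinates as $\left(\begin{smallmatrix}\cosh\theta&\sinh\theta\\ \sinh\theta&\cosh\theta\end{smallmatrix}\right)$. The move $\mathrm{Inc}$ adds a strand joining two new adjacent legs. It replaces $C$ by
\[
\{(v_1,\dots,v_{i-1},s,s,-v_i,\dots,-v_{2k}):v\in C,\ s\in\R\}.
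\]
\item[(F2)] The parametrization extends to a continuous map from the cube of weights in $[0,\infty]$ onto the closure of the cell. The values $0$ and $\infty$ open a crossing in the two possible ways. Each open face of the cube maps onto a cell, which has the same dimension if and only if the opened graph is reduced.
\item[(F3)] The columns of $C$ in a cyclic interval are dependent if and only if the interval contains both ends of a strand. If the graph is disconnected, then $C$ is a direct sum of subspaces supported on two complementary cyclic intervals.
\end{itemize}
Opening a crossing \emph{collapses} a face of the dual, by merging two opposite vertices and the corresponding pairs of edges. An \emph{attachment} glues a new face to a quadrangulation, either along two consecutive boundary edges ($\mathrm{Rot}$) or along one boundary edge ($\mathrm{Inc}$ followed by $\mathrm{Rot}$). A \emph{chord} is an interior edge with both ends on the boundary. A \emph{tip} is a boundary vertex of degree two.

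\begin{lem}\label{lem:sparse}
Consider a subdivision of a polygon into quadrilaterals, possibly with multiple edges. If every set $U$ of interior vertices meets at least $3|U|$ edges, then it is a reduced quadrangulation.
\end{lem}
\begin{proof}
Otherwise the dual graph contains a simple closed curve made of at most two segments of strands. Suppose that it has $c\leq2$ convex corners, $r$ reflex corners and $t$ further crossings, and encloses $p$ crossings. It encloses $E=(t+2r+4p)/2$ edges and at least $E-p+1$ regions. These regions meet $E+t+c+r$ edges, and
\[
3(E-p+1)-(E+t+c+r)=r+p+3-c>0.
\]
This contradicts the hypothesis.
\end{proof}

In particular, a quadrangulation built from tripods and diagonals is reduced. The next lemma is a variant of the boundary triangle lemma of \cite{CIM}.

\begin{lem}\label{lem:peel}
Let $G$ be a reduced quadrangulation and let $D$ be a union of faces forming a disk. Assume that $D$ is one face, or that all but at most two consecutive edges of $\partial D$ lie on $\partial G$. Then $G$ is obtained from $D$ by attachments.
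\end{lem}
\begin{proof}
We first show that each side of each strand contains a tip. Call a region a \emph{wedge} if it is bounded by a boundary arc and two segments of strands, one of which has no crossing in its interior. The segment of a strand from a leg to its first crossing bounds a wedge on either side. A strand which enters a wedge can cross only the other segment, and only once. It therefore ends on the boundary arc, and its first segment from there bounds a smaller wedge. A minimal wedge is thus empty, and is dual to a tip.

For $G\neq D$ it suffices to find a face outside $D$ whose removal undoes an attachment, since the hypothesis persists. Note that if a reduced quadrangulation has several faces and no chord, then it has at least three strands, and the vertex opposite a tip is interior.

Suppose that some chord has a side $B$ containing no face of $D$. Take $B$ minimal, so that it has no chord. If $B$ is one face, remove it. Otherwise take a strand of $B$ missing that chord, and remove the face at a tip on its far side.

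Suppose that there is no such chord. If $D$ is a face, then $G$ has no chord, and we use a tip beyond a strand missing $D$. Otherwise $D$ is cut off by a path $x_iyx_j$ with $y$ interior. Let $B$ be the part of the complement between $yx_i$ and the next edge from $y$ to the boundary. It has no chord. If $B$ is one face, remove it. Otherwise use a tip beyond a strand of $B$ missing both boundary edges at $y$.
\end{proof}

\subsection{The Amplituhedron and Null Polygons}\label{sec:polygons}
Let $L$ be the column span of $\Lambda$, and put $N=L^\perp\eta$. This is a $(k-2)$-plane with positive Pl\"ucker coordinates, and every such plane arises in this way. The point $C\Lambda$ determines, and is determined by, the $2$-plane $C^\perp\cap L$ \cite{KW,OT}. Since $C^\perp=C\eta$, we may replace the amplituhedron map by
\[
\Phi_N(C)=C\cap N^\perp\in\Gr{2}{2k}.
\]
We call $N$ positive or admissible when $\Lambda$ is. Represent $\Phi_N(C)$ by a matrix $\mu$ with columns $\mu_i\in\R^2$. By the Cauchy--Binet formula, up to a common factor,
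\begin{equation}\label{eq:brackets}
\det(\mu_i,\mu_{i+1})=\sum_{J}\Delta_{J\cup\{i,i+1\}}(C)\,\Delta_J(N),
\end{equation}
where $J$ avoids $i,i+1$. By (F3) these numbers are positive on cells of connected graphs.

Minkowski space is the space of symmetric $2\times2$ matrices with the quadratic form $-\det$. Put $S(u,v)=-\det(u-v)$, and write $S(e)$ when $e=uv$. The non-zero null vectors are $\pm\xi\xi^\intercal$. We call $\xi$ the \emph{spinor} and $\R\xi$ the \emph{direction} of such a vector. As $\mu\eta\mu^\intercal=0$, the rule $x_{i+1}-x_i=(-1)^i\mu_i\mu_i^\intercal$ defines a closed polygon. The \emph{planar Mandelstam variables} are
\[
S(x_i,x_j)=\sum_{i\le a<b<j}(-1)^{a-b+1}\det(\mu_a,\mu_b)^2 .
\]

\begin{dfn}
Place the vertices of a dissection $M$ in Minkowski space, up to translation, so that for each edge $e$ the odd end minus the even end is $p_e=\xi_e\xi_e^\intercal\neq0$. If $e'$ follows $e$ counterclockwise around a face, we require their directions to differ. The \emph{angle} at this corner is the rotation in $(0,\pi)$ taking $\R\xi_e$ to $\R\xi_{e'}$. The placement is a \emph{realization} if the angles sum to $(m-1)\pi$ in each face with $2m$ sides, to $\pi$ at each interior vertex, and to less than $\pi$ at each boundary vertex.

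Write $Z_M$ for the set of realizations. A \emph{polygon} is a realization of the bare $2k$-gon, and $X_k$ is the set of polygons.
\end{dfn}

By Euler's formula, a realization restricts to a realization of any sub-dissection. In a polygon we choose the signs of the spinors $\mu_i$ so that $\det(\mu_i,\mu_{i+1})>0$. The row span of $\mu$ is the \emph{plane} of the polygon, and it determines the polygon up to $\mathrm{GL}_2^+$. We call the polygon \emph{orthogonal} to $N$ if its plane is.

The map $(\xi,\xi')\mapsto\xi\xi^\intercal-\xi'\xi'^\intercal$ is a submersion when $\xi,\xi'$ are independent. Hence $X_k$ is a manifold of dimension $4k-3$, and
\begin{equation}\label{eq:sub}
x_i-x_j\ \text{ is a submersion on $X_k$ whenever $x_i,x_j$ are distinct and not adjacent.}
\end{equation}
Edges at a common vertex have distinct directions. We normalize the volume form so that
\begin{equation}\label{eq:triple}
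\det(p_1,p_2,p_3)=\det(\xi_1,\xi_2)\det(\xi_1,\xi_3)\det(\xi_2,\xi_3)>0
\end{equation}
for any three edges at a vertex, listed clockwise.

A realized quadrilateral has spinors with $\det(\xi_1,\xi_2)>0$ and
\begin{equation}\label{eq:quad}
\xi_3=\xi_2\cosh\theta-\xi_1\sinh\theta,\qquad \xi_4=\xi_2\sinh\theta-\xi_1\cosh\theta,\qquad\theta>0 .
\end{equation}
We call $\theta$ its \emph{weight}. Starting the numbering at the next edge inverts $\sinh\theta$. Let $a$ be the vertex between edges $1,2$, and let $c$ be the opposite vertex, so that $c\to a$ as $\theta\to0$. Choose coordinates with $a=0$ and $\xi_1,\xi_2$ the standard basis, and negate all points if $a$ is odd. Then $c=\xi_2\xi_2^\intercal-\xi_3\xi_3^\intercal$ moves with $\theta$ on a hyperbola, and for every point $u$,
\begin{equation}\label{eq:hyperbola}
S(u,c)=-\det u+(1-\operatorname{tr}u)\sinh^2\theta-2u_{12}\sinh\theta\cosh\theta .
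\end{equation}

\subsection{Tripods and Diagonals}
\begin{lem}\label{lem:tripod}
Let $M$ be obtained from the bare polygon by inserting tripods and diagonals.
\begin{enumerate}
\item A realization of $M$ is determined by its boundary, so we regard $Z_M$ as a subset of $X_k$.
\item $Z_M$ is a submanifold. Inserting a tripod passes to an open subset. Inserting a diagonal $e$ passes to an open part of the hypersurface $S(e)=0$, on which $dS(e)\ne0$.
\item Restriction to any one face is a submersion from $Z_M$ to the space of polygons.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $y,y'$ both realize the center of a tripod with ends $u_1,u_2,u_3$. The bases $(u_i-y)$ and $(u_i-y')$ have the same Gram matrix, and the same orientation by \eqref{eq:triple}. The isometry between them has determinant one and fixes the plane spanned by the $u_i-u_j$ pointwise. An isometry fixing a plane pointwise is a reflection or the identity, so $y=y'$. By \eqref{eq:triple} and the implicit function theorem, the center persists and varies smoothly when the ends move.

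For the third part we extend a small deformation of the face to $M$, by induction on the number of insertions. The first insertion cuts the polygon into two or three pieces, and by induction the deformation extends to the piece containing the face. For a tripod, keep the spinor of the remaining edge fixed. Each other piece now has one prescribed spinor or two independent ones. We match them by moving that whole piece by an element of $\mathrm{GL}_2^+$ near the identity. This gives smooth local sections. The assertion about diagonals follows from the third part and \eqref{eq:sub}, and the two parts are proved together by induction.
\end{proof}

\section{Promotion}\label{sec:promotion}
In this section we show that points of a cell give realizations of its quadrangulation.

\subsection{Realizing a Cell}
Let $C$ be obtained from $C'$ by $\mathrm{Rot}$ or $\mathrm{Inc}$, and let $N$ be positive. Define, respectively,
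\[
N'=NR,\qquad N'=\{(n_1,\dots,n_{i-1},-n_{i+2},\dots,-n_{2k}):n\in N,\ n_i+n_{i+1}=0\}.
\]
Both are positive: $R$ is invertible and totally non-negative up to a cyclic shift, and in the second case $\Delta_J(N')=\Delta_{J\cup i}(N)+\Delta_{J\cup(i+1)}(N)$. The natural map $C\to C'$ carries $\Phi_N(C)$ onto $\Phi_{N'}(C')$. Thus every attachment of a given weight \emph{promotes} $N$ to a positive $N'$, and the map $N\mapsto N'$ is open.

\begin{prop}\label{prop:realize}
Let $G$ be built from one face by attachments.
\begin{enumerate}
\item The equations $S(e)=0$, for all edges $e$, have independent differentials along $Z_G$. Taking weights and boundary identifies $Z_G$ with an open subset of the manifold of pairs $(\theta,\pm\mu)$ such that both rows of $\mu$ lie in $C(\theta)$.
\item In a generic realization, $S(u,v)\ne0$ for all distinct non-adjacent vertices $u,v$.
\item If $G$ is reduced, then for all $\theta$ and all positive $N$ there is a realization with weights $\theta$ and boundary plane $\Phi_N(C(\theta))$.
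\end{enumerate}
\end{prop}
\begin{proof}
For one face this is \eqref{eq:quad}. Now attach a face. We add one vertex and two edges, or two vertices and three edges. The new equations are independent in the new variables, because consecutive edges have distinct directions. The relations \eqref{eq:quad} for the new face are the linear relations in (F1), with the same signs since the boundary angles are less than $\pi$. The new parameters are the weight and, in the second case, one spinor. This proves the first part.

Let $c$ be a new vertex and $u$ an old vertex which is not adjacent to it. In the first case $c$ moves on a hyperbola. By \eqref{eq:hyperbola}, $S(u,c)$ vanishes identically only if $u$ is at the position of one of the two neighbors of $c$. In the second case $c$ moves freely on the light cone of its old neighbor, and $S(u,c)$ vanishes identically only if $u$ is at the apex. By induction, neither coincidence is generic.

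For the third part, realize the smaller quadrangulation using the promoted $N'$, and let $\mu$ be the corresponding basis of $\Phi_N(C)$. The determinants \eqref{eq:brackets} are non-zero and have one sign. One of them is unchanged, so all are positive. Two edges of the new face are consecutive boundary edges, so this face is realized, by \eqref{eq:quad}. If a vertex becomes interior, its old and new angles lie between the same two directions in opposite orders, and so they sum to $\pi$. At either end of the gluing, the boundary angle is a sum of two angles in $(0,\pi)$. Its sine is positive by \eqref{eq:brackets}, so it is less than $\pi$.
\end{proof}

By Lemma~\ref{lem:peel}, the proposition applies to every reduced quadrangulation.

\begin{lem}\label{lem:limit}
Let $G$ be reduced, and let $G_0$ be a reduced quadrangulation obtained by collapsing one face. Let $\rho_n\in Z_G$ and $\rho\in Z_{G_0}$. Suppose that the boundaries of $\rho_n$ converge to that of $\rho$, the weight of the collapsed face tends to the corresponding end of $[0,\infty]$, and the other weights converge to those of $\rho$. Then $\rho_n\to\rho$ at every vertex.
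\end{lem}
\begin{proof}
The spinors satisfy the linear relations \eqref{eq:quad} up to signs, which we may assume constant after passing to a subsequence. Number the edges of the collapsed face so that its weight tends to $0$. Then the coefficients converge. The limiting relations identify the merged edges and impose \eqref{eq:quad} on the faces of $G_0$. Remove these faces one at a time, by Lemma~\ref{lem:peel}. At each step two known consecutive spinors determine the other two. So a solution of the limiting system which vanishes on the boundary is zero, and the spinors of $\rho_n$ are bounded. The same removal shows that every limit point is $\rho$.
\end{proof}

\subsection{Admissible Data}\label{sec:admissible}
Let $\X_k\subset X_k$ be the set of polygons which are orthogonal to some admissible $N$ and satisfy $S(x_i,x_j)>0$ for all distinct non-adjacent vertices. It is open. We write $\X$ when $k$ is understood.

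\begin{prop}\label{prop:lipschitz}
Let $G$ be built by attachments. If the boundary of a realization is orthogonal to an admissible $N$, then $S(u,v)\geq0$ for all vertices $u,v$.
\end{prop}
\begin{proof}
The boundary plane is $\Phi_N(C(\theta))$, so $S\ge0$ on boundary vertices. The hypothesis is open. By continuity and Proposition~\ref{prop:realize}(2), we may therefore assume that the boundary lies in $\X_k$.

Give a symmetric matrix $u$ the \emph{projection} $(u_{11}-u_{22},2u_{12})$ and the \emph{height} $\operatorname{tr}u$. Then $4S$ is the squared distance between projections minus the squared difference of heights. For points moving on two null segments, $S$ is affine in each parameter. Hence $S\geq0$ on the whole boundary curve, with equality only for points on a common edge. So this curve projects to a simple polygon, on which the height is $1$-Lipschitz. The same holds for the boundary of each face.

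Projection doubles angles. Thus the projected faces all have the same orientation, and they fit together with total angle $2\pi$ at each interior vertex. We obtain an immersion of the disk with simple boundary, which is an embedding by counting winding numbers. Extend the height to a $1$-Lipschitz function on each projected face. The segment between two projected vertices splits into pieces, each lying in one face or having both ends on the boundary curve. The Lipschitz inequality holds on each piece, and adding these inequalities gives $S(u,v)\ge0$.
\end{proof}

\begin{coro}\label{cor:faces}
Promotion preserves admissibility. Moreover, let $M$ be built from tripods and diagonals, and let $G\supset M$ be a reduced quadrangulation. If a generic realization of $G$ has boundary orthogonal to an admissible $N$, then every face of $M$ lies in $\X$.
\end{coro}
\begin{proof}
Realize a point $C'$ of the top cell using the promoted $N'$. We can attach the face as in the proof of Proposition~\ref{prop:realize}(3), because consecutive columns of the new $C$ are independent. Proposition~\ref{prop:lipschitz} shows that the Mandelstam variables of $\Phi_{N'}(C')$ are non-negative. The top cell is dense and $N\mapsto N'$ is open, so $N'$ is admissible.

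Each face of $M$ is reached by repeatedly passing to a piece cut off by one or two edges. By Lemma~\ref{lem:peel} it is orthogonal to an iterated promotion of $N$. The inequalities are strict by Proposition~\ref{prop:realize}(2).
\end{proof}

\section{Injectivity}\label{sec:inj}
Our goal here is Theorem~\ref{thm:tiles}. We expand the Jacobian of the amplituhedron map as a signed sum, and show that each term dominates somewhere in the cell.

\subsection{The Jacobian}
Let $G$ be a reduced quadrangulation with $2k-3$ faces. It has $k-2$ interior vertices and $3k-6$ interior edges. A \emph{$3$-orientation} directs the interior edges so that each interior vertex is the tail of exactly three. Then no boundary vertex is a tail, and $G$ has no chord.

For a realization, consider the square matrix with a row for each interior edge $e$ and three columns for each interior vertex $v$. Its block at $(e,v)$ is $p_e$ if $v\in e$, and zero otherwise. Up to constant invertible column operations, it is the derivative of the functions $S(e)$ with respect to the interior vertices. Laplace expansion of its determinant gives
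\begin{equation}\label{eq:D}
D=\sum_O\sgn(O)\,m_O,\qquad m_O>0 .
\end{equation}
Here $O$ runs over the $3$-orientations, and $m_O$ is the product of the determinants \eqref{eq:triple} of the outgoing triples. The sign is that of the list of these triples, vertex by vertex, each in clockwise order.

\begin{lem}\label{lem:orient}
If $G$ has an acyclic $3$-orientation, then it is constructible. A constructible dissection has only one $3$-orientation. If some $3$-orientation has a directed cycle, then there are $3$-orientations of both signs.
\end{lem}
\begin{proof}
In the acyclic case, insert the vertices so that heads precede tails. Uniqueness follows by induction along an order of insertion, since the three edges from a vertex to earlier vertices must leave it.

Otherwise, take a directed cycle enclosing as few faces as possible. No edge leaves it towards the inside, since following directed edges from there would produce a smaller directed cycle. Reverse the cycle. At each of its vertices, the new outgoing edge takes the place of the old one in the clockwise triple. The list changes by a cyclic permutation of even length, so its sign changes.
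\end{proof}

\begin{prop}\label{prop:dominant}
For every positive $N$ and every $3$-orientation $O$, there is a realization of $G$ with boundary orthogonal to $N$ in which $m_O>\sum_{O'\neq O}m_{O'}$.
\end{prop}

We prove this in Section~\ref{sec:dominant}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
A tangent vector to the orthogonal Grassmannian at $C$ is a skew form on $C$. It is killed by $d\Phi_N$ exactly when $\Phi_N(C)$ lies in its kernel. For a disconnected graph, $C=C_1\oplus C_2$, and tangent vectors to the cell are sums of skew forms on the summands. If $\dim C_i=k_i$, the rank of $d\Phi_N$ on the cell is therefore at most $(2k_1-2)+(2k_2-2)<2k-3$. Such a cell is not a tile.

Now let the graph be connected, with dual $G$. Let $Z^N\subset Z_G$ and $X^N\subset X_k$ be defined by orthogonality to $N$. These conditions are transversal on $Z_G$, and hence on $X_k$ along its image, because the pairing $C\to N^*$ is onto. By Proposition~\ref{prop:realize}, $Z^N$ is a bundle over $\Omega_G$ with connected fiber $\mathrm{GL}_2^+/\pm1$. The boundary map $\pi:Z^N\to X^N$ is a map of manifolds of dimension $2k+1$, and it is injective exactly when $\Phi_N$ is injective on $\Omega_G$.

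The equations of the interior edges cut $Z^N$ out of $X^N\times\R^{3k-6}$ transversally. The exact sequence
\[
0\to TZ^N\to\pi^*TX^N\oplus\R^{3k-6}\to\R^{3k-6}\to0
\]
identifies $\det TZ^N$ with $\pi^*\det TX^N$. Under this identification, $\det d\pi$ is a non-zero constant times $D$.

If $G$ has no $3$-orientation, then $D=0$ identically. The image of $\Omega_G$ has dimension less than $2k-3$, so $\Omega_G$ is not a tile. If some $3$-orientation has a directed cycle, then $D$ takes both signs on $Z^N$, by Lemma~\ref{lem:orient} and Proposition~\ref{prop:dominant}. But an injective $\pi$ would be an open embedding of a connected manifold, and its local degree would be constant. Again $\Omega_G$ is not a tile. In the remaining case $G$ is constructible, and $\pi$ is injective by Lemma~\ref{lem:tripod}. Since $D\neq0$, the image is also open.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dominant}}\label{sec:dominant}
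\begin{dfn}
An \emph{ear} of a $3$-orientation at $x_0,\dots,x_3$ consists of two faces $q=(x_0,x_1,y,u)$ and $r=(x_1,x_2,x_3,y)$, where $y$ is interior and points to $x_1,x_3,u$. We also allow its mirror image under $x_i\mapsto x_{3-i}$, and shifts of the indices by even numbers.
\end{dfn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=latex]
\draw[very thick] (0,0)node[below]{$x_0$}--(1,0)node[below]{$x_1$}--(2,0)node[below]{$x_2$}--(2,1)node[above]{$x_3$};
\draw (0,0)--(0,1)node[above]{$u$};
\draw[->] (1,1)node[above]{$y$}--(1,0);
\draw[->] (1,1)--(2,1);
\draw[->] (1,1)--(0,1);
\node at (.5,.5){$q$};\node at (1.5,.5){$r$};
\begin{scope}[shift={(4.5,-.4)},scale=.65]
\draw (0,0) grid (3,3);
\draw[very thick] (0,0) rectangle (3,3);
\draw[->] (1,1)--(2,1);\draw[->] (2,1)--(2,2);
\draw[->] (2,2)--(1,2);\draw[->] (1,2)--(1,1);
\end{scope}
\end{tikzpicture}
\caption{an ear, and a cell for $k=6$ which has full-dimensional image but is not a tile}
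\end{figure}

Put $b_i=x_{2i}x_{2i+1}$. For $k\geq3$ the edge opposite $b_i$ in its face is interior, because there is no chord.

\begin{lem}\label{lem:ear}
If the edges opposite $b_i$ and $b_j$, for $i\ne j$, have the same tail $y$, then $b_i,b_j$ are consecutive and their faces form an ear. In particular, for $k\geq 3$ every $3$-orientation has an ear.
\end{lem}
\begin{proof}
Let the two edges be $y\to u$ and $y\to u'$. The vertex $y$ is adjacent to an end $x$ of $b_i$ and to an end $x'\neq x$ of $b_j$, and it points to both. Since $x,x'$ have the same color, $u$ and $u'$ are next to $x$ and $x'$ on the same side, in the cyclic order around $y$. Hence $u\ne u'$. There are only three outgoing edges, so we may assume $u'=x$. The face of $b_j$ then has three boundary vertices, which are consecutive as there is no chord. This is an ear. The last assertion holds because there are $k$ edges $b_i$ and only $k-2$ possible tails.
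\end{proof}

Given an ear, collapse $q$ by merging $y$ into $x_0$. The result consists of the face $r$ and a subdivision $G'$ of a $(2k-2)$-gon, glued along $x_0x_3$. Restriction is a bijection
\begin{equation}\label{eq:bijection}
\{\text{$3$-orientations of $G$ containing }y\to u\}\longleftrightarrow\{\text{$3$-orientations of }G'\},
\end{equation}
because in such an orientation all the other edges at $y$, except $yx_1$ and $yx_3$, are incoming. By Lemma~\ref{lem:sparse}, both $G'$ and $G'\cup r$ are reduced.

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
We use induction on $k$, the case $k=2$ being trivial. Choose an ear of $O$, give $r$ any weight, and promote $N$ to $N'$. By induction, choose weights on $G'$ for which the restriction of $O$ dominates, with respect to $N'$. Keep these weights and $N$ fixed, and let the weight of $q$ tend to the collapse. By Lemma~\ref{lem:limit}, suitably normalized realizations of $G$ converge to a realization of $G'\cup r$.

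If $O'$ contains $y\to u$, then $m_{O'}$ tends to $\kappa$ times the corresponding term for $G'$. Here $\kappa$ is the determinant of the three edges $x_0x_1,x_0x_3,x_0u$, which is positive and independent of $O'$. If $O'$ contains $u\to y$, then $u$ is interior and also points to $x_0$. These two edges merge, so $m_{O'}\to0$. Hence $m_O$ dominates near the collapse.
\end{proof}

\section{Tiles and Their Boundaries}\label{sec:boundaries}
This section gives the operators $\partial_W$ their geometric meaning. For a constructible $G$, the set $Z_G$ is open in $X_k$. For a wall $W$, the set $Z_W$ is a smooth hypersurface. We also count a polygon with one diagonal as a \emph{trivial wall}, in this section only.

For $g=\sum g_GG\in\V(M)$, where $M$ is built from tripods and diagonals, define a function on $Z_M$ by
\[
g^\sharp=\sum_Gg_G\,\mathbf 1_{Z_G}.
\]
A filling is realized exactly when it is realized in each face. So for a tensor product, $g^\sharp$ is the product of the functions of the faces.

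\subsection{Crossing a Wall}
\begin{lem}\label{lem:local}
Let $G$ be constructible and let $P$ bound a realization $\rho$ of $\partial_qG$. For $P'$ near $P$, let $S_q(P')$ be the value of $S(e_q)$ in the realization of $W_q-e_q$. Then $P'$ bounds a realization of $G$ close to $\rho$ if and only if $S_q(P')>0$.
\end{lem}
\begin{proof}
Regard $\rho$ as a placement of $G$ with $a=c$. The three outgoing edges at each interior vertex remain distinct edges of $\partial_qG$. By the implicit function theorem, applied vertex by vertex, $P'$ bounds a unique nearby placement with null edges. All faces other than $q$ are realized. The face $q$ satisfies \eqref{eq:quad} with a small real $\theta$. If $\theta\le0$ it is not realized. If $\theta>0$ it is realized, with small angles at $b,d$, and the angle conditions at the vertices follow by continuity.

Apply \eqref{eq:hyperbola} with $u=w$. We have $\det w=0$. Also $w_{12}<0$, since the direction of $aw$ lies outside the angle of $q$ at $a$. Hence $S(w,c)$ has the sign of $\theta$.
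\end{proof}

Let $W$ be a wall with $V$ interior vertices. The matrix of Section~\ref{sec:inj} now has $3V+1$ rows and rank $3V$. Its signed maximal minors $\omega_e$ form a \emph{stress}, unique up to scale: $\sum_{e\ni v}\omega_ep_e=0$ at each interior vertex. The \emph{load} at a boundary vertex $x$ is $F_x=\sum_{e\ni x}\omega_ep_e$, summed over interior edges. The covector
\[
\nu_W=\sum_e\omega_e\,dS(e)=2\sum_x\pm\langle F_x,dx\rangle
\]
involves only boundary vertices, with signs given by the colors.

Suppose that $W-e$ is constructible. Then $\omega_e$ has sign $s_W(e)$, by \eqref{eq:D}. Varying the realization of $W-e$ gives $\nu_W=\omega_e\,dS(e)$. Thus $\nu_W$ is a non-zero conormal to $Z_W$, and
\begin{equation}\label{eq:side}
\text{the side $S(e)>0$ of $Z_W$ is the side on which $\nu_W$ has sign $s_W(e)$.}
\end{equation}
The \emph{jump} of a function is its value on the side $\nu_W>0$ minus its value on the other side.

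\begin{prop}\label{prop:distinct}
If $W\neq W'$ are walls, possibly trivial, then $Z_W\cap Z_{W'}$ has codimension at least two in $X_k$.
\end{prop}

The proof is in Section~\ref{sec:distinct}. We first draw the consequence that we need.

\begin{prop}\label{prop:jump}
Let $g\in\V_k$. Outside a semialgebraic subset of $\X_k$ of codimension at least two, $g^\sharp$ is locally constant off the non-trivial walls, and its jump across $Z_W$ is $(\partial_Wg)^\sharp$.
\end{prop}
\begin{proof}
We may assume that $g=G$. Suppose that the boundaries of realizations $\rho_n$ of $G$ converge to $P\in\X_k$. Pass to a subsequence whose weights converge in the closed cube. The plane of $P$ lies in the limit $C$.

If the cell of $C$ has dimension at most $2k-5$, then $P$ lies in a set of dimension at most $(2k-5)+2k$, which we discard. If $C\in\Omega_G$, then $P\in Z_G$ by Proposition~\ref{prop:realize}. Otherwise exactly one face $q=(a,b,c,d)$ collapses, and the opened graph is reduced. It is connected, since a direct sum would make two vertices of $P$ coincide. So $P$ bounds a realization of the collapse, and $\rho_n$ converges to it by Lemma~\ref{lem:limit}.

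As before, let $a$ be the last vertex of $q$. Suppose that the collapse merges $b$ with $d$. The part of $G$ inserted before $a$ has $V$ interior vertices and $3V$ interior edges, for some $V$. After merging it has $V-1$ interior vertices and $3V-1$ interior edges. Their equations are independent by Proposition~\ref{prop:realize}(1). Hence $P$ lies in a set of codimension at least two, which we also discard. The only remaining collapse is $\partial_qG$.

We now count realizations, using Lemmas~\ref{lem:tripod}(1) and~\ref{lem:local}. For $P'$ near a point $P$ which was not discarded,
\[
\mathbf 1_{Z_G}(P')=\mathbf 1_{Z_G}(P)+\sum_{q\,:\,P\in Z_{\partial_qG}}\mathbf 1_{\{S_q(P')>0\}}.
\]
Trivial walls miss $\X_k$. By Proposition~\ref{prop:distinct} we may assume that $P$ lies on at most one wall. Now \eqref{eq:side} gives the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:distinct}}\label{sec:distinct}
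Call a boundary vertex \emph{attached} if it meets an interior edge. Let $W$ be a non-trivial wall, with first tripod centered at $y$. The diagonal lies in one of the three pieces. The other two are faces, since otherwise their last vertex would have degree three. Name the ends of the tripod $x_a,x_b,x_c$, in cyclic order, so that both of these faces contain $yx_b$. The third piece carries a wall $W_1$, possibly trivial, in which $y$ is attached. The stress of $W$ restricts to a non-zero stress of $W_1$.

\begin{lem}\label{lem:load}
In a generic realization of a wall, each attached vertex $x$ has the following properties.
\begin{enumerate}
\item $F_x$ is not in the span of the two boundary edges at $x$.
\item If $x$ meets more than one interior edge, then $F_x$ is not null.
\end{enumerate}
\end{lem}
\begin{proof}
Both conditions are open, so it suffices to achieve each by a small perturbation. For a trivial wall they follow from \eqref{eq:triple}. Otherwise we may assume, by induction and Lemma~\ref{lem:tripod}, that they hold for $W_1$. Only $x_a,x_b,x_c$ remain.

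Let $p_a,p_b,p_c$ be the edges of the tripod, and let $F^1$ denote loads in $W_1$. Then
\[
\omega_ap_a+\omega_bp_b+\omega_cp_c=-F^1_y .
\]
As $F^1_y\notin\operatorname{span}(p_a,p_c)$, we have $\omega_b\neq0$. This settles $x_b$.

Keep $W_1$ fixed and turn $p_b$, moving the two faces by elements of $\mathrm{GL}_2^+$. In the basis $\xi_a,\xi_c$, write $\xi_b\propto(s,1)$. Then $\omega_a=s(F^1_y)_{12}-(F^1_y)_{11}$, and $(F^1_y)_{12}\neq0$. So $F_{x_a}=F^1_{x_a}+\omega_ap_a$ moves along a line parallel to $p_a$. If it were always null, $F^1_{x_a}$ would be null and orthogonal to $p_a$, hence a multiple of $p_a$. By the first property for $W_1$, this is impossible if $x_a$ meets another interior edge. This gives the second property.

We may also arrange that $F_{x_a}$ is not a multiple of the edge $x_{a-1}x_a$. The vertex $x_{a+1}$ is not attached, so moving it along its hyperbola turns $x_ax_{a+1}$ without changing the loads. Different directions of this edge give planes which meet only in the line of $x_{a-1}x_a$. This gives the first property. The case of $x_c$ is symmetric.
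\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distinct}]
Suppose that $Z_W$ and $Z_{W'}$ coincide near a point, which we take to be generic on both. We prove that $W=W'$ by induction on $k$.

By Lemma~\ref{lem:load}(1), moving a single vertex along its hyperbola is tangent to $Z_W$ exactly when that vertex is not attached. So $W$ and $W'$ have the same attached vertices. A wall is trivial exactly when there are two of them, and this settles the trivial case.

Otherwise use the notation above. The two boundary neighbors of $x_b$ are not attached. By adjusting them, we can move $x_b$ freely while all other attached vertices stay fixed. In this three-dimensional family, $Z_W$ is the light cone of $y$. The conormals $\nu_W,\nu_{W'}$ are proportional, so the load of $W'$ at $x_b$ is null. By Lemma~\ref{lem:load}, $x_b$ meets a single interior edge $x_by'$ of $W'$, and its stress is non-zero.

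The square matrix of $W'-x_by'$ is therefore invertible. So the interior vertices of $W'$ stay fixed while $x_b$ moves on the light cone of $y$. The light cones of $y$ and $y'$ thus share an open piece, and $y,y'$ have the same position. Hence $S(y',x_a)=S(y',x_c)=0$. In $W'$, the vertex $y'$ shares a face with $x_a$ and a face with $x_c$. By genericity, Lemma~\ref{lem:tripod}(3) and \eqref{eq:sub}, it is adjacent to both.

Move $y'$ to the front of the order of insertion in $W'$. Every interior vertex still has at least three earlier neighbors, and the last one has at least four. There are $3V+1$ interior edges, so equality holds throughout. Thus $W'$ can be built with the same first tripod as $W$. Its two pieces containing $x_b$ are faces, because there is no attached vertex between $x_a$ and $x_b$, or between $x_b$ and $x_c$. Its third piece carries a wall $W_1'$.

Restriction to the third piece is a submersion, and locally $Z_W,Z_{W'}$ are the preimages of $Z_{W_1},Z_{W_1'}$. These therefore coincide near a point, and $W_1=W_1'$ by induction.
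\end{proof}

\section{The Number of Tiles}\label{sec:number}
We prove Theorem~\ref{thm:number} by finding $\Cat_{k-2}$ small open sets, such that the image of every tile contains one of them and misses the others.

\subsection{The Tree of a Tile}
Let $G$ be a constructible quadrangulation. Going counterclockwise around a face, two opposite sides run from an even vertex to an odd one. Call them the \emph{marked sides} of this face. Each interior edge is marked in exactly one of its two faces, and the marked boundary edges are the $b_i$.

\begin{dfn}
The nodes of the graph $T(G)$ are the interior vertices of $G$ and the edges $b_1,\dots,b_k$. Each face of $G$ contributes one edge, joining the tails of its marked sides. The tail of $b_i$ means the node $b_i$.
\end{dfn}

The $b_i$ are leaves and all other nodes are trivalent. By Lemma~\ref{lem:ear}, two leaves have a common neighbor exactly when their faces form an ear. In that case $G'$ is constructible, and $T(G')$ is obtained by deleting the two leaves, with $y$ becoming the leaf $x_0x_3$. By induction, $T(G)$ is a plane trivalent tree with leaves $b_1,\dots,b_k$ in cyclic order. For a BCFW quadrangulation it is the tree dual to the triangulation, so all $\Cat_{k-2}$ trees occur.

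\begin{prop}\label{prop:special}
Let $N$ be admissible. For every such tree $T$ there is a non-empty relatively open set $U_T\subset\Phi_N(\OGnon)$ with the following property. For every constructible $G$, it is contained in $\Phi_N(\Omega_G)$ if $T(G)=T$, and is disjoint from $\Phi_N(\overline\Omega_G)$ otherwise.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
The proposition shows that $\Omega_G$ determines $T(G)$. By Theorem~\ref{thm:tiles}, the members of a tiling are constructible. By density, the image of one of them meets $U_T$, and so its tree is $T$. The images of two members with this tree would both contain $U_T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:special}}
We use induction on $k$. For $k=2$, take the image of the top cell. For $k\geq3$, shift the labels so that the leaves $x_0x_1$ and $x_2x_3$ of $T$ have a common neighbor, and delete them to obtain $T'$. Attaching a face $r=(x_0,x_1,x_2,x_3)$ of weight $1$ promotes $N$ to an admissible $N'$.

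The set $U_{T'}$ for $N'$ has dimension $2k-5$. Choose $\mu'\in U_{T'}$ outside all images of cells which have smaller dimension. Attach $r$ to a polygon with plane $\mu'$, and call the result $P$. Its plane $\mu$ lies in the image of $\Phi_N$.

Suppose that $T(G)=T$. Then $G$ has an ear at $x_0,\dots,x_3$, with $\partial_qG=G'\cup r$, $e_q=x_0x_3$ and $T(G')=T'$. So $P$ bounds a realization of $\partial_qG$. By Lemma~\ref{lem:local}, all polygons near $P$ with $S(x_0,x_3)>0$ lie in $Z_G$. There are such polygons orthogonal to $N$ and arbitrarily close to $P$: keep $N$ fixed, let the weight of $q$ tend to the collapse, and apply Lemmas~\ref{lem:limit} and~\ref{lem:local}.

We let $U_T$ be the part of a small neighborhood of $\mu$ where $S(x_0,x_3)>0$. Closed cells are compact, so it remains to prove that
\[
\mu=\Phi_N(C)\text{ with }C\in\overline\Omega_G\quad\Longrightarrow\quad T(G)=T.
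\]

The columns $0,1,2$ of $C$ are dependent. Otherwise we could vary $\mu_0,\mu_1,\mu_2$ freely, keeping $\mu\subset C$, and make $S(x_0,x_3)$ negative. The perturbed plane is orthogonal to a plane near $N$, contradicting admissibility. Consecutive columns are independent, as they are in $\mu$. By (F3), a strand joins the legs $0$ and $2$. So $C$ is obtained from some $C'$ by attaching the face $r$. Its weight can be read from $\mu_0,\mu_1,\mu_2$, and so equals $1$. Hence $\Phi_{N'}(C')=\mu'$.

By the choice of $\mu'$, the cell of $C'$ has an image of dimension $2k-5$. So the cell of $C$ has dimension at least $2k-4$. It is not $\Omega_G$, since $G$ has no chord. By (F2) it comes from collapsing one face $q$ of $G$. The cell of $C'$ then has dimension $2k-5$. By the proof of Theorem~\ref{thm:tiles} its graph is connected, and the dual $G'$ has a $3$-orientation.

The chord $x_0x_3$ was created by the collapse. Up to reflection, an interior vertex $y$ was therefore merged into $x_0$, and $r$ was the face $(x_1,x_2,x_3,y)$. The edges $yx_1$ and $x_0x_1$ were merged, so $q=(x_0,x_1,y,u)$. As in \eqref{eq:bijection}, a $3$-orientation of $G'$ lifts to one of $G$ containing $y\to u$. By uniqueness, this is the given orientation of $G$. Thus $q,r$ form an ear, and $G'$ is constructible. Since $\mu'\in U_{T'}\cap\Phi_{N'}(\Omega_{G'})$, we have $T(G')=T'$, and so $T(G)=T$.\qed

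\section{The Tilings of the ABJM Amplituhedron}\label{sec:tilings}
We now prove Theorem~\ref{thm:tilings}. Proposition~\ref{prop:jump} shows that a balanced sum has constant multiplicity, and Proposition~\ref{prop:special} computes the constant. The converse follows by taking iterated jumps.

\subsection{Balanced Sums}
\begin{lem}\label{lem:bcfw}
Let $\beta\in\V_k$ be the sum of the BCFW quadrangulations of either color. Then $\partial_W\beta=0$ for every wall $W$.
\end{lem}
\begin{proof}
The faces $q$ of a BCFW quadrangulation correspond to the sides and the diagonals of its triangulation. For a side, $e_q$ is a chord, and there is no contribution. For a diagonal, $W_q$ has one interior vertex, joined to the four corners of the two adjacent triangles. The edge $e_q$ ends at a corner off the diagonal. Flipping the diagonal gives the same $W_q$ and the same $\partial_qG$, and moves $e_q$ to an adjacent edge. A cyclic shift of four edges is odd, so the two terms cancel.
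\end{proof}

We need one remark from linear algebra. The functionals in \eqref{eq:balanced} on $\V(M)$, together with $\varepsilon$, are the tensor products of the corresponding functionals of the faces. The kernel of a tensor product of linear maps is the sum of the kernels in the separate factors. Hence, by Lemma~\ref{lem:bcfw}, every balanced $h\in\V(M)$ can be written as
\begin{equation}\label{eq:tensor}
h=\frac{\varepsilon(h)}{\prod_f\varepsilon(\beta_f)}\bigotimes_f\beta_f+h_0 ,
\end{equation}
where $h_0$ is a sum of tensor products, each having a balanced factor on which $\varepsilon$ vanishes.

Let $\Y_k\subset\X_k$ consist of the polygons whose plane lies in some $C\in\OGnon$. Every $g^\sharp$ vanishes on $\X_k\setminus\Y_k$.

\begin{prop}\label{prop:constant}
If $g\in\V_k$ is balanced, then $g^\sharp=\varepsilon(g)/\Cat_{k-2}$ at generic points of $\Y_k$.
\end{prop}
\begin{proof}
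We use induction on $k$, the case $k=2$ being clear. For a wall $W$, the element $h=\partial_Wg$ is balanced and $\varepsilon(h)=0$. Consider a generic point of $Z_W\cap\X_k$. If no filling is realized there, then $h^\sharp=0$. Otherwise all faces of $W$ lie in $\X$ by Corollary~\ref{cor:faces}, and each is generic by Lemma~\ref{lem:tripod}(3). Then $h^\sharp=0$ by \eqref{eq:tensor} and induction. By Proposition~\ref{prop:jump}, $g^\sharp$ has no jumps. A semialgebraic set of codimension two does not disconnect a manifold, so $g^\sharp$ is generically constant on each connected open subset of $\X_k$.

Let $B$ be a connected open set of admissible planes. Let $Y_B$ be the set of polygons with plane $\Phi_N(C)$, where $N\in B$ and $C$ is in the top cell. It is connected. It is open, since an isotropic $2$-plane near $\Phi_N(C)$ lies in an isotropic $k$-plane near $C$. The Mandelstam variables are non-negative on it, and hence positive by \eqref{eq:sub}. So $Y_B\subset\X_k$, and $g^\sharp$ has a generic value $\gamma$ on $Y_B$. The closure of $Y_B$ contains every polygon whose plane is in the image of $\Phi_N$ for some $N\in B$.

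Fix $N\in B$. Near a polygon with plane in $U_T$, the function $\mathbf 1_{Z_G}$ is $1$ if $T(G)=T$, and is $0$ otherwise, by compactness of $\overline\Omega_G$. Hence $\gamma=\sum_{T(G)=T}g_G$ for every $T$. Summing over $T$ gives $\gamma\,\Cat_{k-2}=\varepsilon(g)$. The sets $Y_B$ are together dense in $\Y_k$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tilings}}
Put $g=G_1+\dots+G_n$.

\emph{$(1)\Rightarrow(2)$.} By Proposition~\ref{prop:constant}, $g^\sharp=1$ generically on $\Y_k$. Let $N$ be admissible. If two images met, then $Z_{G_i}\cap Z_{G_j}$ would be an open set containing a polygon orthogonal to $N$. Generic polygons nearby lie in $\Y_k$ and have $g^\sharp\ge2$, a contradiction.

For $C$ in the top cell, a polygon with plane $\Phi_N(C)$ is interior to $\Y_k$. It is therefore a limit of points of some $Z_{G_i}$. By compactness its plane lies in some $C'\in\overline\Omega_{G_i}$, and so it equals $\Phi_N(C')$. Thus the images, which are open, have dense union.

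\emph{$(2)\Rightarrow(3)$} is immediate.

\emph{$(3)\Rightarrow(1)$.} We have $n=\Cat_{k-2}$ by Theorem~\ref{thm:number}. Let $U_0\subset\X_k$ be the open set of polygons orthogonal to a plane $N$ from the given open set. By Lemma~\ref{lem:bcfw} and the first implication, $\beta$ is also a tiling for these $N$. So $g^\sharp=\beta^\sharp$ generically on $U_0$. Indeed, an open set on which they differ would give, for some $N$, an open part of the image of one tiling which the other tiling misses.

Suppose that $g$ is not balanced. Choose a longest sequence $W_1,\dots,W_r$ violating \eqref{eq:balanced}. Put
\[
M_i=W_1\cup\dots\cup W_i,\qquad h_i=\partial_{W_i}\cdots\partial_{W_1}(g-\beta).
\]
Then $h_r$ is balanced and $\varepsilon(h_r)\neq0$. Let $U_i\subset Z_{M_i}\cap U_0$ be the open set on which all faces of $M_1,\dots,M_i$ lie in $\X$.

We claim that $h_i^\sharp=0$ generically on $U_i$. This holds for $i=0$. By Lemma~\ref{lem:tripod}, $U_i$ is a hypersurface in $U_{i-1}$, and is locally the preimage of $Z_{W_i}$ under restriction to one face. At a generic point of $U_i$, this face is a generic point of $Z_{W_i}$. Each other face of $M_{i-1}$ is a generic polygon, by Lemma~\ref{lem:tripod}(3) for $M_i$, so its indicator functions are locally constant. By Proposition~\ref{prop:jump}, the jump of $h_{i-1}^\sharp$ at this point is $h_i^\sharp$. The claim follows by induction.

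Choose any constructible filling $G$ of $M_r$. It is reduced by Lemma~\ref{lem:sparse}. By Proposition~\ref{prop:realize}(3) and Corollary~\ref{cor:faces}, the open set $Z_G\cap U_r$ is non-empty. At a generic point of this set, each face of $M_r$ is a generic point of the corresponding $\Y$. By \eqref{eq:tensor} and Proposition~\ref{prop:constant},
\[
h_r^\sharp=\frac{\varepsilon(h_r)}{\prod_f\varepsilon(\beta_f)}\ne0
\]
there. This contradicts the claim.

For the last assertion, all tiles are constructible by Theorem~\ref{thm:tiles}, and there are finitely many collections of them. For a collection violating (1), the admissible $\Lambda$ for which it is a tiling form a semialgebraic set with empty interior. Such a set lies in a proper algebraic subset.\qed

\subsection{Proof of Corollary~\ref{cor:many}}
Let $M$ be a constructible dissection. Choose for each face $f$ a tiling as in Theorem~\ref{thm:tilings}, with sum $g_f$, and regard $\bigotimes_fg_f$ as an element of $\V_k$. By Corollary~\ref{cor:faces} and Proposition~\ref{prop:constant}, its function on $\X_k$ is generically the indicator of the realizations of $M$ with all faces in $\Y$. This does not depend on the tilings chosen. The proof of $(1)\Rightarrow(2)$ used only that $g^\sharp=1$ generically on $\Y_k$. So if a tiling contains one such product, we may replace it by another.

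Let $G$ be constructible, and let $M$ be its first tripod. The BCFW cells whose triangulation contains the corresponding triangle form a product of BCFW tilings of the three faces. By induction, we can replace these by tilings containing the three pieces of $G$. This gives a tiling containing $\Omega_G$.

Next take two triangulations of the even $k$-gon which differ by a flip, and let $M$ consist of the tripods of their common triangles. One face of $M$ is an octagon, and the others are quadrilaterals. We may replace the two cells using the rotated BCFW tiling of this octagon. The new cells differ from the old pair, because all four are obtained from four distinct matchings of the octagon by the same attachments. They differ from the remaining BCFW cells because their images are disjoint.

The flip graph of triangulations has a Hamiltonian path \cite{Luc}, and hence $\lfloor\Cat_{k-2}/2\rfloor$ disjoint edges. Performing the replacement on different subsets of these edges gives different tilings, which proves the lower bound. The upper bound holds since there are $(2k-1)!!$ cells, and a tiling uses $\Cat_{k-2}$ of them.\qed

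\end{document}
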